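\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainconjecture}[maintheorem]{Conjecture}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\BG}{\mathcal{B}_G}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cupprod}{\mathbin{\hat{\otimes}}}
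\newcommand{\Cstar}{\mathrm{C}^*}

\begin{document}
\title{A short proof of the localization theorem for strongly self-absorbing
$\mathrm{C}^*$-dynamical systems of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Izumi and Ohara conjectured that a strongly self-absorbing action of a compact group $G$
in the equivariant bootstrap class is obtained, up to $KK^G$-equivalence, by inverting
elements of the representation ring $R(G)$. They proved this for finite groups whose
elements all have prime-power order. We give a short proof of their theorem that is valid
for every finite group. It treats one prime ideal of $R(G)$ at a time, using the Thom
isomorphism, a K\"unneth argument over cyclotomic rings, and the finiteness of class numbers.
\end{abstract}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

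Toms and Winter \cite{TW} introduced strongly self-absorbing $\Cstar$-algebras and computed
their $K$-theory in the bootstrap class: $K_1$ vanishes, and $K_0$ is zero or a subring of $\Q$.
Szab\'o \cite{Szabo} extended the notion to group actions. Izumi and Ohara \cite{IO} then
proposed an equivariant form of the computation, with the representation ring in the role of $\Z$.

To state it, let $G$ be a compact group, $D$ a strongly self-absorbing $G$-$\Cstar$-algebra,
and $\nu\colon\C\to D$ the unital embedding. Then $K_0^G(D)$ is a commutative $R(G)$-algebra,
and we put
\[S_D=\{s\in R(G)\mid \nu_*(s)\text{ is a unit of }K_0^G(D)\}.\]
This set may contain $0$, in which case every localization at it is zero. A separable
$G$-$\Cstar$-algebra $B$ is called \emph{compact} if $KK^G(B,-)$ preserves countable direct sums.

\begin{dfn}[{\cite{IO}}]
The \emph{localization condition} holds for $D$ with respect to $B$ if, for $i=0,1$, the map
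$\nu_*\colon KK^G_i(B,\C)\to KK_i^G(B,D)$ is the composite of the localization map with an
$R(G)$-module isomorphism $KK_i^G(B,\C)_{S_D}\cong KK_i^G(B,D)$.
\end{dfn}

\begin{mainconjecture}[Izumi--Ohara]\label{conj}
If $D$ lies in the equivariant bootstrap class $\BG$, then the localization condition holds
for $D$ with respect to all compact $B$.
\end{mainconjecture}

The main theorem of \cite{IO} confirms this for EPPO-groups, the finite groups in which all
element orders are prime powers. It also identifies $D$ with a model $M^{S_D}$, whose
construction we recall in Section~\ref{sec:ssa}. We prove both statements without the
condition on the orders.

\begin{maintheorem}[Theorem \ref{main}]\label{intro}
Conjecture \ref{conj} holds for every finite group $G$. Moreover, every strongly self-absorbing
$D\in\BG$ is $KK^G$-equivalent to $M^{S_D}$ by an equivalence that matches the classes of the units.
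\end{maintheorem}

The proof in \cite{IO} computes the ring $K_0^H(D)$ for cyclic $p$-groups $H$ by induction,
using Meyer's analysis of $\Z/p$-actions \cite{Meyer}. It then extends invertible elements
from subgroups to $G$, by constructing compatible families and gluing them with Brauer
induction. Both stages split into cases according to the divisibility of $K_*(D)$.

We compute no ring and extend no element. Let $C$ be the mapping cone of $\nu$. What has to be
shown is that each $x\in K_*^H(C)$ is killed by an element of $S_D$. We attach to $D$ a set $U$
of prime ideals of $R(G)$ with two properties: $K^H_*(C)$ vanishes after localization at any
member of $U$, and an element of $R(G)$ outside all members of $U$ belongs to $S_D$. By the
first property, the annihilator of $x$ is contained in no member of $U$. Every ideal of $R(G)$
has the same radical as a principal ideal, so the second property supplies the required element.

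The ingredients have the following origins. The use of a K\"unneth formula goes back to
\cite{TW}, and the method of geometric resolutions to Schochet \cite{Schochet}. From \cite{IO}
we take the models, the idea of applying that method over cyclotomic rings, and the ideas of
exploiting class numbers and the divisibility of the $K$-theory of $C$. Related K\"unneth and
universal coefficient theorems are due to Phillips \cite{Phillips} and to Meyer and
Nadareishvili \cite{MNa}. Inverting Euler classes is the classical localization technique of
equivariant $K$-theory \cite{SegalK}.

Working prime by prime through cyclic subgroups follows the pattern of the stratification
theorem for $KU_G$-modules of Barthel, Castellana, Heard, Naumann and Pol \cite{BCHNP}; see
Dell'Ambrogio and Martos \cite{DM} for its counterpart in $KK^G$ for certain groups. Bunke and
D\"unzinger \cite{BD} have recently identified a large version of $\BG$ with the category of
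$KU_G$-modules. Together with \cite{BCHNP} and Lemma~\ref{radical} below, this should give
another route to Theorem~\ref{intro}, though we know of no written account. Our proof uses
neither stratification nor $\infty$-categories, and it relies on no result of \cite{IO}.
It does not address infinite compact groups.

Section~\ref{sec:prelim} fixes notation and proves two facts about $R(G)$.
Section~\ref{sec:ssa} sets up the ring structure and the models.
Section~\ref{sec:kunneth} contains the two $K$-theoretic tools, and
Section~\ref{sec:main} deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant $K$-theory and the bootstrap class}

From now on $G$ is finite and all $\Cstar$-algebras are separable. Tensor products of
$\Cstar$-algebras are minimal and carry the diagonal action. We regard $KK^G$ as a triangulated
category as in \cite{MNe}. For a subgroup $H\subset G$, the group
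$K_*^H(A)=K_0^H(A)\oplus K_1^H(A)$ is a countable $R(H)$-module, and hence an $R(G)$-module by
restriction. We write $\cupprod$ for the cup product. For $L\subset H$ we have the standard
isomorphisms
\[K_*^H(A)\cong K_*(A\rtimes H)\cong KK^G_*(C(G/H),A),\qquad
K_*^H(A\otimes C(H/L))\cong K_*^L(A),\]
of which the last is $R(H)$-linear. In particular, $C(G/H)$ is compact.

A triangulated subcategory is \emph{localizing} if it is closed under countable direct sums.
The bootstrap class $\BG$ is the localizing subcategory generated by the algebras $\Ind_H^GM_n$,
for all subgroups $H$ and all $H$-actions on matrix algebras \cite{DEM}. As in \cite{IO}, we use
the following consequence of the work of Arano and Kubota \cite{AK}.

\begin{thm}[{\cite[Corollary 3.3]{MNa}}]\label{generation}
The algebras $C(G/H)$ with $H\subset G$ cyclic generate $\BG$ as a localizing subcategory.
\end{thm}

It follows that a morphism in $\BG$ is invertible if it is bijective on $K_*^H$ for all $H$.
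Indeed, its cone $A$ satisfies $KK^G_*(B,A)=0$ for the generators $B$, and therefore for $B=A$.

\subsection{Two facts about the representation ring}

We view $R(H)$ as the ring of virtual characters. Let $V_H$ be the orthogonal complement of
the constant functions in $\ell^2(H)$, and set
\[e_H=\sum_i(-1)^i\bigl[{\textstyle\bigwedge^i}V_H\bigr]\in R(H),\qquad \Lambda_H=R(H)[1/e_H].\]
The value $e_H(h)=\det(1-h|_{V_H})$ is $|H|$ if $h$ generates $H$. Otherwise it is $0$, because
$h$ then fixes a nonzero vector of $V_H$. Thus $e_H$ restricts to zero on proper subgroups, and
$\Lambda_H=0$ unless $H$ is cyclic.

Suppose that $H=\langle h\rangle$ has order $n$, and let $\zeta_n=e^{2\pi i/n}$. Evaluation at
$h$ maps $R(H)$ onto $\Z[\zeta_n]$. A virtual character that vanishes at $h$ vanishes at all
generators by Galois conjugation, so it is killed by $e_H$. Hence evaluation at $h$ gives
\begin{equation}\label{Lambda}
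\Lambda_H\cong\Z[\zeta_n,1/n].
\end{equation}
This is a Dedekind domain with field of fractions $\Lambda_H\otimes_\Z\Q$.

\begin{dfn}
A \emph{point} is a pair $(H,\fq)$ consisting of a cyclic subgroup $H\subset G$ and a prime
ideal $\fq$ of $\Lambda_H$, possibly zero. Its \emph{residue field} $k(\fq)$ is the field of
fractions of $\Lambda_H/\fq$. The point \emph{lies over} the inverse image of $\fq$ under
$R(G)\to\Lambda_H$.
\end{dfn}

The group $G$ acts on the points by conjugation. The first fact is part of the classical
description of the prime ideals of $R(G)$ \cite{SegalR}; the proof follows
\cite[\S\S10.3, 11.4]{Serre}.

\begin{lem}\label{conjugacy}
Two points lying over the same prime ideal of $R(G)$ are conjugate.
\end{lem}

\begin{proof}
Put $\zeta=\zeta_{|G|}$ and $\mathcal{O}=\Z[\zeta]$. By \eqref{Lambda} and lying over, a point
$(H,\fq)$ is described by a generator $h$ of $H$ and a prime $\fm$ of $\mathcal{O}$ with
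$|H|\notin\fm$, in the sense that $\chi\in R(H)$ maps into $\fq$ exactly when $\chi(h)\in\fm$.
The prime ideal
\[P(h,\fm)=\{f\in\mathcal{O}\otimes R(G)\mid f(h)\in\fm\}\]
meets $R(G)$ in the prime over which the point lies. A Galois automorphism
$\sigma\colon\zeta\mapsto\zeta^k$, acting on the factor $\mathcal{O}$, carries $P(h,\fm)$ to
$P(h^k,\sigma\fm)$. The pair $(h^k,\sigma\fm)$ describes the same point, since
$\chi(h^k)=\sigma(\chi(h))$. The Galois group has fixed ring $R(G)$, so it is transitive on the
primes above a given prime of $R(G)$. We may therefore describe our two points by pairs with
$P(h,\fm)=P(h',\fm')$. Intersecting with $\mathcal{O}$ gives $\fm=\fm'$, and it remains to show
that $h$ and $h'$ are conjugate.

Let $Z$ be the centralizer of $h$. Let $Q$ be trivial if $\fm=0$, and a Sylow $p$-subgroup of
$Z$ if $\fm$ contains a prime number $p$. Then $h$ is the only element of $hQ$ whose order is
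not in $\fm$. The function on $\langle h\rangle\times Q$ that equals $|H|$ on $hQ$ and $0$
elsewhere is an $\mathcal{O}$-linear combination of characters of $\langle h\rangle$. Inducing
it gives $f\in\mathcal{O}\otimes R(G)$ with
\[f(x)=|Q|^{-1}\,\bigl|\{g\in G\mid gxg^{-1}\in hQ\}\bigr|.\]
Now $f(h)=[Z:Q]\notin\fm$, so $f(h')\neq0$. Thus a conjugate of $h'$ lies in $hQ$, and it must be $h$.
\end{proof}

The second fact is also of a known kind; see \cite{RV} for Dedekind domains and \cite{PS} for
more general rings.

\begin{lem}\label{radical}
For every ideal $I\subset R(G)$ there is $s\in R(G)$ with $\sqrt{sR(G)}=\sqrt I$.
\end{lem}

\begin{proof}
The ring $R=R(G)$ is reduced and free of finite rank over $\Z$. So it is a subring of finite
index $m$ in a finite product $\widetilde R$ of rings of integers of number fields. Since class
numbers are finite, $(I\widetilde R)^k=a\widetilde R$ for some $k\ge1$ and $a\in\widetilde R$.
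A prime of $\widetilde R$ contains $a$ exactly when it contains $I$.

By prime avoidance, choose $b\in I$ outside the finitely many primes of $\widetilde R$ that
contain $m$ but not $I$. In each local factor of the finite ring $\widetilde R/m\widetilde R$,
the elements $a$ and $b$ are then both units or both nilpotent. Hence
$a^l-b^l\in m\widetilde R\subset R$ for some $l\ge1$, so that $s=a^l$ lies in $R$. Every prime of
$R$ is the contraction of a prime of $\widetilde R$, and so it contains $s$ exactly when it contains $I$.
\end{proof}

\section{Strongly self-absorbing actions and their models}\label{sec:ssa}

This section recalls the objects that occur in Theorem~\ref{intro}. They are those of
\cite[Sections 2 and 3]{IO}; we include the short verifications that we need.

Unital equivariant $*$-homomorphisms $\phi,\psi\colon A\to B$ are \emph{approximately
$G$-unitarily equivalent} if there are unitaries $u_k\in B$ with $g(u_k)-u_k\to0$ and
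$u_k\phi(a)u_k^*\to\psi(a)$ for all $g\in G$ and $a\in A$. The same unitaries make
$\phi\rtimes H$ and $\psi\rtimes H$ approximately unitarily equivalent, so $\phi$ and $\psi$
agree on $K_*^H$ for all $H$. A unital $G$-$\Cstar$-algebra $D\ne\C$ is \emph{strongly
self-absorbing} if $\id\otimes\nu\colon D\to D\otimes D$ is equivalent in this sense to an
equivariant isomorphism. In that case $\id\otimes\nu$ is also equivalent to $\nu\otimes\id$
\cite[Proposition 3.4]{Szabo}. The two maps therefore induce one and the same isomorphism
$K_*^H(D)\to K_*^H(D\otimes D)$. In particular, the mapping cone $C$ of $\nu$ satisfies
\begin{equation}\label{orthogonal}
K_*^H(C\otimes D)=0\qquad\text{for all }H\subset G.
\end{equation}

The product on $K_*^H(D)$ is defined by $xy\cupprod[1_D]=x\cupprod y$. It is $R(H)$-bilinear,
has unit $[1_D]$, and is compatible with restriction. It is associative, because the injective
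map $(\id\otimes\nu\otimes\nu)_*$ sends both $(xy)z$ and $x(yz)$ to $x\cupprod y\cupprod z$.
It is commutative on $K_0^H(D)$, because the flip exchanges our two equal isomorphisms and so
acts trivially on $K_*^H(D\otimes D)$. Consequently, $s\in S_D$ if and only if $s$ acts
bijectively on $K_*^G(D)$, and then $s$ acts bijectively on every $K_*^H(D)$.

We turn to the models. Write $s\in R(G)$ as $[W_0]-[W_1]$ with nonzero unitary representations
$W_0,W_1$. Take nonzero projections $p_0,p_1\in\Oi$ with $[p_i]=(-1)^i[1]$, and let $G$ act
trivially on $\Oi$. Let $P_s$ be the corner of $B(W_0\oplus W_1)\otimes\Oi$ given by the full
invariant projection $1_{W_0}\otimes p_0+1_{W_1}\otimes p_1$. Then $P_s$ is equivariantly Morita
equivalent to $\Oi$, hence $KK^G$-equivalent to $\C$, and this equivalence turns the unital
embedding $\C\to P_s$ into $s\in KK^G(\C,\C)$. For a multiplicative set $S\subset R(G)$, the model is
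\[M^S=\bigotimes_{n\ge1}P_{s_n},\]
where the sequence $(s_n)$ in $S$ takes each value in $S$ infinitely often.

\begin{lem}\label{model}
Let $A$ be a $G$-$\Cstar$-algebra. If $A\in\BG$, then $A\otimes M^S\in\BG$. If $B$ is compact,
then $KK_*^G(B,A\otimes M^S)\cong KK^G_*(B,A)_S$, and under this isomorphism $a\mapsto a\otimes1$
induces the localization map.
\end{lem}

\begin{proof}
Slicing with invariant states gives equivariant conditional expectations of $M^S$ onto the finite
tensor products, and these converge pointwise to the identity. By \cite[Section 2.4]{MNe}, the
limit of an inductive system with such approximations is its homotopy colimit in $KK^G$.
So $A\otimes M^S$ is the homotopy colimit of
$A\xrightarrow{s_1}A\xrightarrow{s_2}\cdots$, that is, it fits into an exact triangle
\[\Sigma(A\otimes M^S)\longrightarrow\bigoplus_nA\xrightarrow{\ 1-\mathrm{shift}\ }
\bigoplus_nA\longrightarrow A\otimes M^S.\]
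This proves the first claim. For compact $B$, it identifies $KK^G_*(B,A\otimes M^S)$ with the
direct limit of $KK^G_*(B,A)$ under $s_1,s_2,\dots$, which is the localization at $S$.
\end{proof}

\section{Euler classes and a K\"unneth argument}\label{sec:kunneth}

For an $H$-$\Cstar$-algebra $A$, consider the $\Lambda_H$-module
\[\Phi^H(A)=K_*^H(A)[1/e_H].\]
The functor $\Phi^H$ is homological and preserves countable direct sums. It vanishes if $H$ is
not cyclic. Since $e_H$ restricts to zero on proper subgroups,
\begin{equation}\label{induced}
\Phi^H(A\otimes C(H/L))=0\qquad\text{for }L\subsetneq H.
\end{equation}
Our first tool says that these functors together detect invertibility.

\begin{lem}\label{detect}
Let $A$ be a $G$-$\Cstar$-algebra, $T\subset R(G)$ a multiplicative set, and $s\in R(G)$.
If $s$ acts bijectively on $\Phi^H(A)_T$ for all cyclic $H\subset G$, then it acts bijectively on
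$K_*^H(A)_T$ for all $H\subset G$. In particular, if all $\Phi^H(A)_T$ vanish, so do all $K^H_*(A)_T$.
\end{lem}

\begin{proof}
The last assertion is the case $s=0$. Replacing $A$ by the cone of $s\cdot\id_A$, we see that it
suffices to prove this case. By induction on $|H|$, assume that $K_*^L(A)_T=0$ for all
$L\subsetneq H$. The unit sphere of $V_H$ has no $H$-fixed point, so it is a finite $H$-CW complex
with cells of types $H/L$, $L\subsetneq H$. Hence $K_*^H(A\otimes C_0(V_H\setminus\{0\}))_T=0$,
and evaluation at $0$ induces an isomorphism
\[K_*^H(A\otimes C_0(V_H))_T\longrightarrow K_*^H(A)_T.\]
Its composite with the Thom isomorphism $K_*^H(A)_T\cong K_*^H(A\otimes C_0(V_H))_T$
\cite[\S5]{Kasparov} is multiplication by the Euler class $e_H$. So $e_H$ acts bijectively, and
$K_*^H(A)_T=\Phi^H(A)_T=0$.
\end{proof}

For the rest of the paper, $D\in\BG$ is strongly self-absorbing and $C$ is the mapping cone of $\nu$.

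\begin{dfn}
The \emph{support} of $D$ is the set of points $(H,\fq)$ with
$\Phi^H(D)\otimes_{\Lambda_H}k(\fq)\ne0$.
\end{dfn}

The second tool converts \eqref{orthogonal} into information about $C$.

\begin{prp}\label{kunneth}
Let $(H,\fq)$ belong to the support of $D$. If $\fq=0$, then $\Phi^H(C)\otimes_\Z\Q=0$.
If $\fq\ne0$, then $\Phi^H(C)_\fq$ is a $\Q$-vector space.
\end{prp}

\begin{proof}
Write $\Phi=\Phi^H$, $\Lambda=\Lambda_H$ and $k=k(\fq)$. Suppose first that $A$ is an
$H$-$\Cstar$-algebra with $\Phi(A)$ flat over $\Lambda$. The cup product
\begin{equation}\label{cup}
\Phi(A)\otimes_\Lambda\Phi(B)\longrightarrow\Phi(A\otimes B)
\end{equation}
is then a natural transformation between homological functors of $B\in KK^G$ that preserve
countable direct sums. As an $H$-algebra, a generator of $\BG$ is a finite sum of algebras $C(H/L)$.
For $L=H$ the map \eqref{cup} is bijective, and for $L\ne H$ both sides vanish by \eqref{induced}.
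By Theorem~\ref{generation}, the map is bijective for all $B\in\BG$, in particular for $B=D$.

A set of homogeneous generators of $K_*^H(C)$ defines a morphism $F\to C$ in $KK^H$ that is
surjective on $K_*^H$, where $F$ is a countable direct sum of copies of $\C$ and $C_0(\R)$.
Complete it to an exact triangle $\Sigma C\to F'\to F\to C$. We obtain an exact sequence
\[0\longrightarrow\Phi(F')\xrightarrow{\ j\ }\Phi(F)\longrightarrow\Phi(C)\longrightarrow0.\]
Here $\Phi(F)$ is free, and its submodule $\Phi(F')$ is flat because $\Lambda$ is a Dedekind domain.
By \eqref{orthogonal}, $\Phi(F'\otimes D)\to\Phi(F\otimes D)$ is bijective. By \eqref{cup}, this
map is $j\otimes_\Lambda\Phi(D)$. Tensoring it with $k$ shows that
\[(j\otimes_\Lambda k)\otimes_k(\Phi(D)\otimes_\Lambda k)\]
is bijective. The second factor is a nonzero vector space, so $j\otimes_\Lambda k$ is bijective.
In other words,
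\[\Phi(C)\otimes_\Lambda k=0=\Tor_1^\Lambda(\Phi(C),k).\]
For $\fq=0$, the first equality is the assertion. For $\fq\ne0$, the two groups are the cokernel
and the kernel of a uniformizer of $\Lambda_\fq$ acting on $\Phi(C)_\fq$. So $\Phi(C)_\fq$ is a
vector space over the field of fractions of $\Lambda$.
\end{proof}

\section{The $K$-theory of $D$ and the main theorem}\label{sec:main}

Let $U$ be the set of prime ideals of $R(G)$ over which some point of the support of $D$ lies.
The support is invariant under conjugation, because each $g\in G$ induces an isomorphism
$K_*^H(D)\cong K_*^{gHg^{-1}}(D)$ compatible with $R(H)\cong R(gHg^{-1})$.
Lemma~\ref{conjugacy} therefore gives:
\begin{equation}\label{saturated}
\text{every point lying over a member of $U$ belongs to the support of $D$.}
\end{equation}
We now prove the two properties of $U$ announced in the introduction.

\begin{prp}\label{vanishing}
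If $\fp\in U$, then $K_*^H(C)_\fp=0$ for all $H\subset G$.
\end{prp}

\begin{proof}
Write $\fp\cap\Z=\ell\Z$, where $\ell$ is zero or a prime number. Since $R(G)$ is integral over $\Z$,
the only prime of $R(G)$ that is contained in $\fp$ and contains $\ell$ is $\fp$ itself.

\emph{Step 1: each $K_*^H(C)_\fp$ is a $\Q$-vector space.}
Integers outside $\ell\Z$ are already inverted, so we may assume $\ell\ne0$. By
Lemma~\ref{detect}, it suffices to show that $\ell$ acts bijectively on $\Phi^H(C)_\fp$ for
cyclic $H$. This can be checked at the primes of $(\Lambda_H)_\fp$, that is, on $\Phi^H(C)_\fq$
for the points $(H,\fq)$ lying over a prime contained in $\fp$. It is clear if $\ell\notin\fq$.
If $\ell\in\fq$, then the point lies over $\fp$, and \eqref{saturated} and
Proposition~\ref{kunneth} apply.

\emph{Step 2: if $(\Lambda_H)_\fp\ne0$, then $(H,0)$ belongs to the support of $D$.}
The hypothesis says that $(H,0)$ lies over a prime contained in $\fp$. If $\ell=0$, this prime is
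$\fp$, and \eqref{saturated} applies. If $\ell\ne0$, consider the exact sequence
\[K_0^H(C)_\fp\longrightarrow R(H)_\fp\xrightarrow{\ \nu_*\ }K_0^H(D)_\fp.\]
The image $J$ of the first map is a finitely generated module over the Noetherian local ring
$R(G)_\fp$, and $\ell J=J$ by Step~1. By Nakayama's lemma, $J=0$, so $\nu_*$ is injective.
Inverting $e_H$, we embed the nonzero torsion-free group $(\Lambda_H)_\fp$ into $\Phi^H(D)_\fp$.
Hence $\Phi^H(D)\otimes_\Z\Q\ne0$, as claimed.

\emph{Step 3: conclusion.}
If $(\Lambda_H)_\fp=0$, then $\Phi^H(C)_\fp=0$. Otherwise $\Phi^H(C)_\fp$ is a torsion group by
Step~2 and Proposition~\ref{kunneth}, and a $\Q$-vector space by Step~1, so again it is zero.
Lemma~\ref{detect} finishes the proof.
\end{proof}

\begin{lem}\label{units}
If $s\in R(G)$ lies in no member of $U$, then $s\in S_D$.
\end{lem}

\begin{proof}
Let $H$ be cyclic, and let $E$ be the commutative $\Lambda_H$-algebra $K_0^H(D)[1/e_H]$.
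Suppose that the image of $s$ lies in a maximal ideal $\fn$ of $E$, and let $\fq$ be the inverse
image of $\fn$ in $\Lambda_H$. Then $E\otimes_{\Lambda_H}k(\fq)$ maps onto the field $E/\fn$.
So $(H,\fq)$ belongs to the support and lies over a prime containing $s$, contrary to the hypothesis.
Thus $s$ is a unit of $E$, and it acts bijectively on the $E$-module $\Phi^H(D)$.
By Lemma~\ref{detect} with $T=\{1\}$, it acts bijectively on $K_*^G(D)$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a finite group, $D\in\BG$ a strongly self-absorbing $G$-$\Cstar$-algebra, and $S=S_D$.
Then the unital embeddings
\[D\longrightarrow D\otimes M^S\longleftarrow M^S\]
are $KK^G$-equivalences, and the localization condition holds for $D$ with respect to every
compact $B$. In particular, $K_0^H(D)\cong R(H)_S$ and $K_1^H(D)=0$ for all $H\subset G$.
\end{thm}

\begin{proof}
Let $x\in K_*^H(C)$, and let $I\subset R(G)$ be its annihilator. By Proposition~\ref{vanishing},
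no member of $U$ contains $I$. Take $s$ with $\sqrt{sR(G)}=\sqrt I$, as in Lemma~\ref{radical}.
No member of $U$ contains $s$, so $s\in S$ by Lemma~\ref{units}. A power of $s$ lies in $I$ and
kills $x$. Therefore
\[K_*^H(C)_S=0\qquad\text{for all }H\subset G.\]

Now apply Lemma~\ref{model} with $B=C(G/H)$. The mapping cone of $M^S\to D\otimes M^S$ is
$C\otimes M^S$, and $K_*^H(C\otimes M^S)=K_*^H(C)_S=0$. The embedding $D\to D\otimes M^S$ induces
the localization map $K_*^H(D)\to K_*^H(D)_S$, which is bijective because $S$ acts bijectively
on $K^H_*(D)$. All three algebras belong to $\BG$, so both embeddings are $KK^G$-equivalences by
the remark after Theorem~\ref{generation}.

As the embeddings are unital, the resulting equivalence between $M^S$ and $D$ carries the unital
embedding $\C\to M^S$ to $\nu$. For compact $B$, Lemma~\ref{model} with $A=\C$ then gives
$R(G)$-module isomorphisms
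\[KK_i^G(B,\C)_S\cong KK_i^G(B,M^S)\cong KK_i^G(B,D)\qquad(i=0,1)\]
whose composite with the localization map is $\nu_*$. The last assertion is the case $B=C(G/H)$.
\end{proof}

The classification that \cite{IO} derives for EPPO-groups now holds for all finite groups.

\begin{cor}
Let $G$ be a finite group, and let $D_1,D_2\in\BG$ be strongly self-absorbing. Then
$S_{D_1}=S_{D_2}$ if and only if some $KK^G$-equivalence sends $[1_{D_1}]$ to $[1_{D_2}]$.
For isometrically shift-absorbing actions on Kirchberg algebras, this holds if and only if the
two actions are conjugate.
\end{cor}

\begin{proof}
The set $S_D=\{s\mid[1_D]\in sK_0^G(D)\}$ is preserved by such equivalences, and the converse
follows from Theorem~\ref{main}. The second assertion is the theorem of Gabe and Szab\'o
\cite[Corollary 6.4]{GS}: isometrically shift-absorbing actions of a compact group on unital
Kirchberg algebras are conjugate exactly when they admit a unit-preserving $KK^G$-equivalence.
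\end{proof}

\end{document}
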